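# A multi-patch isogeometric solver that is robust in the degree, the smoothness and the knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofreither, Takacs and Zulehner gave a multigrid method for maximally smooth splines on a uniformly subdivided square that converges uniformly in the mesh size and the degree $p$. We construct a multilevel preconditioner, also usable as a smoother, for conforming multi-patch spline spaces in any dimension. Its condition number depends only on the dimension and on the distortion within single patches. It is independent of the degrees, the knots and their multiplicities, the patch layout, and coefficient jumps between patches. For $N$ unknowns on a fixed patch layout, one application costs $O(pN)$ for maximally smooth splines on quasi-uniform grids. It costs $O(pN\log N)$ for any smoothness and any algebraic grading.

## 1. Introduction

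### 1.1 The best previous results

**One patch.** Hofreither, Takacs and Zulehner [1] prove $h$- and $p$-robust two-grid and W-cycle convergence for $d\le2$, uniform knots, maximal smoothness and sufficiently many smoothing steps. A cycle costs $O(pN)$, and the set-up contains an $O(p^6)$ term.

Hofreither and Takacs [2] extend this to every $d$, using a direct solver on a corner space of dimension about $p^d$. The estimates of Sande, Manni and Speleers [3] allow quasi-uniform grids. For a biharmonic problem, Sogn and Takacs [4] prove a regularity-free V-cycle bound that deteriorates with the number of levels.

Fast diagonalization handles arbitrary knots at cost $O(N^{1+1/d})$, and ADI methods are nearly linear in $N$ [9, 10]. Both need a tensor-product domain.

**Several patches.** The best multigrid theorem I know is that of Takacs [5], restated in [6, §5]. It assumes $d=2$, quasi-uniform grids, maximal smoothness and full elliptic regularity. It gives W-cycle convergence only when the number of smoothing steps is at least a constant times $p$.

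For IETI-DP in two dimensions, the known condition number bound is $Cp(1+\log p+\log(H/h))^2$ [7, 8]. Degree dependence also remains in recent bounds for conforming multi-patch mass matrices [14].

Degree-robust Schwarz methods are known for $C^0$ finite elements, from Pavarino [11] to [12] and the coefficient-robust results of [13]. They do not cover smooth splines.

To my knowledge, no solver of nearly linear cost has been proved robust in both $h$ and $p$ for smooth splines on general multi-patch domains, even for $d=2$ and uniform knots.

### 1.2 Setting

A *univariate space* $S$ is a spline space on $[0,1]$ of degree $p\ge1$. Its breakpoints are arbitrary, and its interior knot multiplicities are arbitrary numbers between $1$ and $p$.

Let $n=\dim S$. Let $h$ and $h_{\min}$ be the lengths of the longest and shortest spans. Let $m$ be the largest interior multiplicity, with $m=1$ if there are no interior knots. Put
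$$
q=1+\log_2\frac{mh}{h_{\min}},\qquad J=1+\log_2\frac{p}{h_{\min}},\qquad \theta=\max\{1,J^2/n\}.
$$

The domain is a union of closed patches $\Omega_k=G_k([0,1]^d)$, $k=1,\dots,K$, with bi-Lipschitz maps $G_k$. A *face* is the image of a closed face of the cube, of any dimension $0,\dots,d$. Patch $k$ carries univariate spaces $S_{k,1},\dots,S_{k,d}$.

We make the usual *matching assumption*. Two distinct patches are disjoint or meet in one common proper face. On that face, $G_l^{-1}\circ G_k$ is an isometry, so it permutes and possibly reflects coordinates. It identifies the univariate spaces of the two patches along the face.

Write $u_k=u\circ G_k$. Let $V$ be the space of continuous functions $u$ with $u_k\in\bigotimes_iS_{k,i}$ that vanish on a given, possibly empty, union of faces. Let $\|\cdot\|$ denote $L^2$ norms on parameter domains. For arbitrary $\alpha_k>0$ and $\beta_k\ge0$, define the quadratic forms
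$$
a_k(u)=\alpha_k\|\nabla u_k\|^2+\beta_k\|u_k\|^2,\qquad b_k(u)=a_k(u)+\alpha_k\|u_k\|^2,
$$
and put $\hat a=\sum_ka_k$ and $b=\sum_kb_k$.

The problem to be solved is given by a positive definite quadratic form $a$ on $V$ with
$$
\hat a\le a\le\gamma\,\hat a. \tag{1}
$$
Its matrix in the B-spline basis is $A$. For a diffusion–reaction problem, (1) holds if, on each patch $k$, the pulled-back diffusion tensor has eigenvalues in $[\alpha_k,\gamma\alpha_k]$ and the pulled-back reaction coefficient lies in $[\beta_k,\gamma\beta_k]$. Thus $\gamma$ measures only distortion and variation within single patches. In [1], $K=\gamma=1$.

Let $N_k=\prod_i\dim S_{k,i}$ and $N=\sum_kN_k$. Let $\omega$ be the largest number of patches meeting at a vertex. In global statements, $p,q,J,\theta$ denote maxima over all univariate spaces.

### 1.3 New results

**Theorem 1.** *There are constants $c_d,C_d>0$, depending only on $d$, such that the symmetric positive definite matrix $B$ constructed in (9) has the following properties.*

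**(a)** *The spectrum of $BA$ lies in $[c_d,\,C_d\gamma]$.*

**(b)** *Applying $B$ costs $O((pq+\omega\theta^d)N)$ operations, plus one coarse solve of order $O(KJ^d)$. Even with dense triangular factors, that solve costs $O(K\theta^dN)$.*

**(c)** *There is a variant $B_1$ that costs $O((pq+\omega\theta^d)N)$, plus a coarse solve with at most one unknown per patch vertex. The spectrum of $B_1A$ lies in $[c_d/(1+C_P),\,C_d\gamma]$. Here $C_P$ is any constant such that each $u\in V$ admits a patchwise multilinear $v\in V$ with $b(u-v)\le C_P\,\hat a(u)$.*

Part (c) is intended for many patches. For $C_P$ one may take the usual Clément interpolation constant of the patch layout, which does not involve the splines.

For a fixed layout, the total cost of applying $B$ is as follows. In each row $\theta=O(1)$.

| Univariate spaces | Cost |
|---|---|
| quasi-uniform, bounded multiplicities (for example, maximal smoothness) | $O(pN)$ |
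| quasi-uniform, any smoothness | $O(pN\log(1+p))$ |
| any knots with $h_{\min}\ge n^{-C}$, any smoothness | $O(pN\log N)$ |

Mesh sizes in different directions need not be comparable. The order $O(pN)$ is that of one multiplication by the model stiffness matrix in Kronecker form, which is the notion of optimality used in [1].

**Corollary 2.** *Take nested spaces $V_0\subset\dots\subset V_L$ as above, with Galerkin matrices $A_\ell$. In the multigrid algorithm of [1], use the smoother*
$$
u\mapsto u+(C_d\gamma)^{-1}B_\ell(f-A_\ell u).
$$
*For every total number $\nu\ge1$ of smoothing steps, the two-grid method, the V-cycle and the W-cycle contract the energy norm of the error by a factor of at most $(1-c_d/(C_d\gamma))^\nu$.*

In the setting of [1, 2] with $d\ge2$, a V-cycle costs $O(pN)$. So does the set-up, given the univariate matrices, and the $p^6$ term of [1] disappears. Compared with [5], one smoothing step replaces order $p$ steps. The convergence bound also needs none of the assumptions on dimension, regularity, smoothness or quasi-uniformity.

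The smoother is new and contains its own multilevel hierarchy, so it converges even without the outer coarse-grid correction. I make no claim about the particular smoothers of [1, 2, 5]. Constants are not optimized, and costs are operation counts in exact arithmetic. A dense symmetric eigenproblem of order $r$, needed only in the set-up, counts as $O(r^3)$. Rounding to a power of 4 counts as one operation.

**Ideas and credit.** Low-rank boundary correction and the interior space $Y$ below come from [1]. Tensorizing a univariate splitting that is stable in both $L^2$ and $H^1$ comes from [2]. I also use auxiliary spaces [18] and sums of shifted solves in the spirit of ADI.

There are three new ingredients:

- Every subspace admits a boundary correction of logarithmic rank per constraint that is stable in two norms (Lemma 3).
- Every spline space has cut-off operators with absolute bounds (Lemma 4). They play the role of the interpolated products in [11].
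- End values can be split off stably into spaces of dimension $O(J)$ (Proposition 7). This decouples the patches with no loss in $p$ or $h$.

## 2. Tools

Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ in the proofs depend only on $d$. We write $\|v\|_1^2=\|v\|^2+\|\nabla v\|^2$. We use four known facts.

**(F1)** [3, Theorem 1] For any breakpoints and any degree $\ge0$, the $L^2$ projection of $v\in H^1(0,1)$ onto the maximally smooth splines has error at most $(h/\pi)\|v'\|$.

**(F2)** [16] A polynomial $v$ of degree $\le r$ on an interval of length $\delta$ satisfies $\|v'\|\le2\sqrt3\,r^2\delta^{-1}\|v\|$ there.

**(F3)** [17] Let $\mathcal P_j$ be the continuous piecewise linear functions on the uniform grid of size $2^{-j}$ in $[0,1]$. Let $Q_j$ be the $L^2$ projector onto $\mathcal P_j$, with $Q_{-1}=0$. Then
$$
\|v\|_1^2\simeq\sum_{j\ge0}4^j\|(Q_j-Q_{j-1})v\|^2\qquad(v\in H^1).
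$$
The same holds on $H^1_0$ with $\mathcal P_j\cap H^1_0$ in place of $\mathcal P_j$. In both cases it follows that $\|Q_jv\|_1\lesssim\|v\|_1$, that $\|v-Q_jv\|\lesssim2^{-j}\|v\|_1$, and that $\|v\|_1\lesssim2^j\|v\|$ on $\mathcal P_j$.

**(F4)** (The additive Schwarz identity; cf. [18].) Let $B=\sum_iR_iC_iR_i^T$, where the $C_i$ are symmetric positive definite and the ranges of the $R_i$ span the space. Then $B$ is positive definite, and
$$
u^TB^{-1}u=\min\Big\{\sum_ix_i^TC_i^{-1}x_i:\ \sum_iR_ix_i=u\Big\}.
$$

A *pair* is a finite-dimensional space with a Hilbert norm $|\cdot|_0$ and a Hilbert seminorm $|\cdot|_1$. A linear map between pairs is *stable* if it is bounded for both, with constants $\lesssim1$.

Given pairs with Gram matrices $(M_i,H_i)$, we equip their tensor product with the Gram matrices
$$
M_1\otimes\dots\otimes M_r\qquad\text{and}\qquad\sum_iM_1\otimes\dots\otimes H_i\otimes\dots\otimes M_r .
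$$
Kronecker products preserve the order of positive semidefinite matrices. Hence **a tensor product of at most $d+1$ stable maps is stable**.

## 3. An abstract boundary correction

Let $f(t)=t/(1+t)^3$.

**Lemma 3.** *Let $X$ be a Euclidean space, let $L\ge I$ be self-adjoint, and put $\|x\|_L^2=(Lx,x)$. Let $Y\subset X$ be a subspace on which $\|y\|_L\le2^s\|y\|$, where $s\ge0$ is an integer. Put*
$$
f_j=f(4^{-j}L),\qquad U=Y^\perp+\sum_{j=0}^{s-1}f_jY^\perp .
$$
*There is a linear map $T:X\to U$ such that, with an absolute constant $C$,*
$$
x-Tx\in Y,\qquad\|Tx\|\le C\|x\|,\qquad\|Tx\|_L\le C\|x\|_L .
$$

*Proof.* Let $P_j$ be the orthogonal projector onto $f_j^{1/2}Y^\perp$, and put $T_j=f_j^{1/2}P_jf_j^{-1/2}$. The range of $T_j$ is $f_jY^\perp$. For $z\in Y^\perp$,
$$
(x-T_jx,z)=\big((I-P_j)f_j^{-1/2}x,\ f_j^{1/2}z\big)=0,
$$
so $x-T_jx\in Y$.

Let $\Delta_k$ be the spectral projector of $L$ for $[4^k,4^{k+1})$. Put $x_+=\sum_{k\ge s}\Delta_kx$, and let $P_Y$ be the orthogonal projector onto $Y$. Define
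$$
Tx=T'x+(I-P_Y)x_+,\qquad T'=\sum_{j<s}T_j\Delta_j .
$$
Then $Tx\in U$ and $x-Tx\in Y$.

The second term of $Tx$ has norm at most $\|x\|$. Its $L$-norm is at most $2\|x\|_L$, because
$$
\|P_Yx_+\|_L\le2^s\|x_+\|\le\|x_+\|_L\le\|x\|_L .
$$

For the first term, note that $f\ge1/36$ on $[1,4]$ and that $f(t)\le\min(t,t^{-2})$. Therefore
$$
\|\Delta_kT_j\Delta_j\|\le\|\Delta_kf_j^{1/2}\|\,\|f_j^{-1/2}\Delta_j\|\le\kappa_{k-j},\qquad\kappa_i:=6\min(2^{i+1},4^{-i}).
$$
For $r=0,1$ this gives
$$
2^{rk}\|\Delta_kT'x\|\le\sum_j\big(2^{r(k-j)}\kappa_{k-j}\big)\,2^{rj}\|\Delta_jx\| .
$$
Both $\sum_{i\in\mathbb Z}\kappa_i$ and $\sum_{i\in\mathbb Z}2^i\kappa_i$ are finite. Also $\|x\|^2=\sum_k\|\Delta_kx\|^2$ and $\|x\|_L^2\simeq\sum_k4^k\|\Delta_kx\|^2$. Young's convolution inequality now bounds $T'$ in both norms. ∎

The algorithm uses only the space $U$. The map $T$ is needed only in the analysis.

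## 4. Univariate splittings

Fix a univariate space $S$, and put $S_\circ=S\cap H^1_0$. Unless stated otherwise, subspaces of $H^1$ are pairs with the norms $(\|\cdot\|,\|\cdot\|_1)$. We call a map *fast* if its matrix and its transpose can both be applied in $O(pqn)$ operations after set-up.

### 4.1 Cut-offs and an inverse inequality

Let $Q'$ be the $L^2$ projector onto $S'=\{u':u\in S\}$. As in [5], we use the Ritz projector
$$
(\Pi v)(x)=v(0)+\int_0^xQ'v' .
$$
It maps $H^1$ onto $S$ and satisfies $\|(\Pi v)'\|\le\|v'\|$. It preserves both end values, because $1\in S'$. For $u\in S$, define
$$
\chi_0u=\Pi((1-x)u),\qquad\chi_1u=\Pi(xu).
$$

**Lemma 4.** *We have $\|v-\Pi v\|\le\eta\|v'\|$ for $v\in H^1$, where*
$$
\eta=\min\Big\{\frac h\pi,\ \frac1{2\sqrt{p(p+1)}}\Big\}.
$$
*The maps $\chi_0,\chi_1:S\to S$ are stable and fast.*

*Proof.* We first show that $\|z-Q'z\|\le\eta\|z'\|$ for $z\in H^1$. The bound $h/\pi$ follows from (F1), since $S'$ contains the maximally smooth splines of degree $p-1$.

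The space $S'$ also contains all polynomials of degree $p-1$. The Legendre polynomials on $[0,1]$ are eigenfunctions of $z\mapsto-(x(1-x)z')'$ with eigenvalues $k(k+1)$. Hence
$$
p(p+1)\|z-Q'z\|^2\le\int_0^1x(1-x)|z'|^2\le\tfrac14\|z'\|^2 .
$$

Now put $\varepsilon=v-\Pi v\in H^1_0$ and $z=\int_0^x\varepsilon$. Since $\varepsilon'=(I-Q')v'$,
$$
\|\varepsilon\|^2=-(\varepsilon',z)=-(\varepsilon',z-Q'z)\le\eta\|v'\|\,\|\varepsilon\| .
$$
This proves the first claim.

For $u\in S$, put $w=\int_0^xu$. The key observation is that
$$
xu-(p+1)w\in S. \tag{2}
$$
Indeed, the terms of degree $p+1$ cancel on every span, and the function is at least as smooth as $u$ at every breakpoint. Consequently
$$
\|(I-\Pi)(xu)\|=(p+1)\|(I-\Pi)w\|\le(p+1)\eta\|u\|\le\|u\| .
$$
Thus $\|\chi_1u\|\le2\|u\|$. Also $\|(\chi_1u)'\|\le\|u\|+\|u'\|$, and $\chi_0=I-\chi_1$. Each map requires a banded product and a banded solve, at cost $O(pn)$. ∎

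Let $Y\subset S_\circ$ consist of the splines whose derivatives of orders $0,\dots,p-1$ vanish at both ends. It is spanned by the B-splines other than the first $p$ and the last $p$, and it may be $\{0\}$. We make $Y$ a pair with the norms $(\|\cdot\|,\|\cdot\|_*)$, where
$$
\|u\|_*^2=\|u'\|^2+h^{-2}\|u\|^2\ \ge\ \|u\|_1^2 .
$$

The next lemma adapts the argument of [15] to repeated knots.

**Lemma 5.** *For $y\in Y$, we have $\|y'\|\le2\sqrt3\,m^2h_{\min}^{-1}\|y\|$.*

*Proof.* Let $y\ne0$ and $r=p-m$. Then $y\in H^{r+1}$, and the end conditions imply $y^{(k)}\neq0$ for $k\le r$. For $1\le k\le r$, integration by parts gives
$$
\|y^{(k)}\|^2\le\|y^{(k-1)}\|\,\|y^{(k+1)}\| .
$$
Hence $\|y'\|/\|y\|\le\|y^{(r+1)}\|/\|y^{(r)}\|$. The function $y^{(r)}$ is piecewise of degree at most $m$, so (F2) applies on each span. ∎

Let $s$ be the least integer with $4^s\ge1+12m^4h^2/h_{\min}^2$. Then $s\lesssim q$, and
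$$
h^{-2}\|y\|^2\le\|y\|_*^2\le4^sh^{-2}\|y\|^2\qquad(y\in Y). \tag{3}
$$

### 4.2 A diagonal part and an interior part

**Proposition 6.** *Let $X$ be $S$ or $S_\circ$. There are a Euclidean space $D$ of dimension $O(n)$ and a self-adjoint operator $\Lambda$ on $D$ with spectrum in $[1,13p^4h_{\min}^{-2}]$ such that the following holds. Make $D$ a pair with $|c|_0^2=(c,c)$ and $|c|_1^2=(\Lambda c,c)$. Then there are stable maps*
$$
R:D\to X,\qquad E_D:X\to D,\qquad E_Y:X\to Y\qquad\text{with}\qquad RE_D+E_Y=I .
$$
*The map $R$ is fast in a suitable orthonormal eigenbasis of $\Lambda$.*

*Proof.* Use the spaces $\mathcal P_j$ of (F3), with zero end values if $X=S_\circ$. Choose $\ell\ge0$ with $2^{-\ell}\le h<2^{1-\ell}$. Since $h\ge1/n$, we have $2^\ell<2n$.

By Lemma 4 and (F3), $\|\Pi v\|\le\|v\|+h\|v'\|\lesssim\|v\|$ on $\mathcal P_\ell$. So $\Pi:\mathcal P_\ell\to X$ is stable.

For $u\in X$, put $w=u-\Pi Q_\ell u$. Then $\|w\|\lesssim\|u\|$ and $\|w'\|\lesssim\|u\|_1$. Moreover
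$$
\|w\|\le\|u-Q_\ell u\|+\|(I-\Pi)Q_\ell u\|\lesssim h\|u\|_1 .
$$
Therefore
$$
\|w\|\lesssim\|u\|,\qquad\|w\|_*\lesssim\|u\|_1. \tag{4}
$$

Apply Lemma 3 to $X$ with the $L^2$ inner product and $\|u\|_L=h\|u\|_*$. Its hypothesis holds by (3). We obtain $U$ and $T$, with
$$
\dim U\le\min\{n,\,2p(s+1)\}.
$$

Let $D$ be the external orthogonal sum $\mathcal P_0\oplus\dots\oplus\mathcal P_\ell\oplus U$, with the $L^2$ inner product on each summand. For $c=(c_0,\dots,c_\ell,c_U)$, define
$$
(\Lambda c,c)=\sum_j4^j\|c_j\|^2+\|c_U\|_*^2,\qquad Rc=\Pi\sum_j(I-Q_{j-1})c_j+c_U .
$$
Also define
$$
E_Du=\Big(\big((Q_j-Q_{j-1})u\big)_{j=0}^{\ell},\ Tw\Big),\qquad E_Yu=w-Tw .
$$
Then $RE_Du+E_Yu=\Pi Q_\ell u+w=u$.

The map $R$ is stable by (F3) and the stability of $\Pi$ on $\mathcal P_\ell$. The maps $E_D$ and $E_Y$ are stable by (F3), (4) and Lemma 3. The spectral bounds for $\Lambda$ follow from $4^\ell<4h^{-2}$ and (F2).

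It remains to count operations. In $\mathcal P_j$, orthonormalize the hat functions using the Cholesky factor of their tridiagonal mass matrix. In $U$, take an $L^2$-orthonormal basis that is also orthogonal for $\|\cdot\|_*$. The three parts of $R$ then cost as follows.

- The sum over $j$, accumulated from coarse to fine, costs $O(n)$.
- The map $\Pi$ costs $O(pn)$, because the common refinement of the two grids has $O(n)$ spans.
- The term $c_U$ costs $O(n\dim U)=O(pqn)$.

The transposed steps have the same costs. ∎

### 4.3 Splitting off the end values

**Proposition 7.** *There are subspaces $W_0,W_1\subset S$ of dimension $O(J)$ and stable maps $T_0:S\to W_0$, $T_1:S\to W_1$ and $T_\circ:S\to W_\circ:=S_\circ$ with the following properties.*

1. *$T_0+T_1+T_\circ=I$ and $T_\circ1=0$.*
2. *For $e\in\{0,1\}$, we have $(T_eu)(e)=u(e)$, and all functions in $W_e$ vanish at $1-e$.*
3. *The inclusions $W_e\to S$ are fast in suitable bases.*
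4. *Reflecting $S$ by $x\mapsto1-x$ reflects these spaces and maps, and exchanges the labels $0$ and $1$.*

*Proof.* Use Proposition 6 with $X=S$. Define $g_e\in D$ by $(g_e,c)=(Rc)(e)$. Let $g_{e,k}$ be the component of $g_e$ in the spectral subspace of $\Lambda$ for $[4^k,4^{k+1})$. Only $O(J)$ of these subspaces are nonzero.

Let $\Theta_e$ be the orthogonal projector onto $\operatorname{span}_k\{g_{e,k}\}$. It maps each of these spectral subspaces into itself, so
$$
|\Theta_ec|_0\le|c|_0,\qquad|\Theta_ec|_1\le2|c|_1 .
$$
Its range contains $g_e$, so $(R\Theta_ec)(e)=(Rc)(e)$.

With $\bar u=\int_0^1u$, define
$$
W_e=\chi_e\big(\operatorname{span}\{1\}+R\Theta_eD\big),\qquad T_eu=\chi_e\big(\bar u+R\Theta_eE_D(u-\bar u)\big),
$$
and put $T_\circ=I-T_0-T_1$. These maps are stable by Lemma 4 and Proposition 6.

Functions in $Y$ vanish at both ends, so $(RE_Dv)(e)=v(e)$ for $v\in S$. The map $\chi_e$ preserves the value at $e$ and produces the value zero at $1-e$. This proves property 2, and it shows that $T_\circ$ maps into $S_\circ$. Since $T_01=1-x$ and $T_11=x$, property 1 holds.

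For property 3, select a basis from the functions $\chi_e1$ and $\chi_eRg_{e,k}$. In the eigenbasis of $\Lambda$, the vectors $g_{e,k}$ have disjoint supports. A linear combination of the basis functions therefore costs $O(n)$, plus one application each of $R$ and $\chi_e$.

For property 4, note that $\Pi v$ is characterized by its end values and by $(v-\Pi v)'\perp S'$. Thus reflection carries $\Pi$, $Q_j$, $Y$ and $L$ to their counterparts for the reflected space. It exchanges $\chi_0$ with $\chi_1$, and it exchanges the two end evaluations. All the other spaces and maps, including $T$ in Lemma 3, were defined from these without choosing bases. ∎

## 5. Splitting the multi-patch space

Label the faces of the cube by $\sigma\in\{0,1,\circ\}^d$. On the face $\sigma$, the coordinate $x_i$ is free if $\sigma_i=\circ$, and equals $\sigma_i$ otherwise. Apply Proposition 7 to each $S_{k,i}$, and put
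$$
W_{k,\sigma}=\bigotimes_iW_{k,i,\sigma_i},\qquad T_{k,\sigma}=\bigotimes_iT_{k,i,\sigma_i}.
$$

For a face $F$ of the domain, let $V_F$ consist of those $v\in V$ for which

- $v_k\in W_{k,\sigma}$ if $F=G_k(\sigma)$, and
- $v_k=0$ if $F\not\subset\Omega_k$.

For $u\in V$, define $u_F$ patchwise by $(u_F)_k=T_{k,\sigma}u_k$ in the first case and $(u_F)_k=0$ in the second.

**Lemma 8.** *We have $u_F\in V_F$ and $u=\sum_Fu_F$. On every patch,*
$$
b_k(u_F)\lesssim b_k(u)\quad\text{for all }F,\qquad\quad b_k(u_F)\lesssim a_k(u)\quad\text{if }\dim F\ge1. \tag{5}
$$

*Proof.* By Proposition 7, $(T_\rho v)(e)$ equals $v(e)$ if $\rho=e$, and equals zero for the other two labels $\rho$. Hence, for each face $\tau$ of the cube,
$$
(T_{k,\sigma}u_k)|_\tau=
\begin{cases}
\Big(\bigotimes_{i:\,\tau_i=\circ}T_{k,i,\sigma_i}\Big)(u_k|_\tau)&\text{if }\sigma\subset\tau,\\[2pt]
0&\text{otherwise.}
\end{cases}
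$$

So the trace of $u_F$ on a face $\Phi$, taken from any patch containing $\Phi$, is zero unless $F\subset\Phi$. If $F\subset\Phi$, the trace is a linear function of $u|_\Phi$. By the matching assumption and Proposition 7(4), this linear function is the same for all those patches. Thus $u_F$ is continuous and satisfies the Dirichlet conditions. The identity $u=\sum_Fu_F$ follows from $\sum_\sigma T_{k,\sigma}=I$.

As a tensor product of stable maps, $T_{k,\sigma}$ is bounded in $L^2$ and in $H^1$ of the cube. This gives the first estimate.

If $\dim F\ge1$, one factor of $T_{k,\sigma}$ is a $T_\circ$, so $T_{k,\sigma}$ annihilates constants. Poincaré's inequality then gives $\|T_{k,\sigma}u_k\|_1\lesssim\|\nabla u_k\|$. Together with the $L^2$ bound, this gives the second estimate. ∎

**The structure of $V_F$.** Let $t=\dim F$. Compose the maps $G_k$ of the patches containing $F$ with symmetries of the cube, so that they all agree on $[0,1]^t\times\{0\}$ and map it onto $F$. These patches then share their first $t$ univariate spaces, which we call $S_1,\dots,S_t$. Put $Z_k=\bigotimes_{i>t}W_{k,i,0}$, with $Z_k=\mathbb R$ if $t=d$.

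A function in $S_{1,\circ}\otimes\dots\otimes S_{t,\circ}\otimes Z_k$ vanishes on every face of patch $k$ that does not contain $F$. A face that contains $F$ has the form $[0,1]^t\times\varphi$ in these coordinates. The transition maps between such faces fix the first $t$ coordinates and permute the others.

All continuity and Dirichlet conditions therefore act on the last factor alone. Consequently
$$
V_F=S_{1,\circ}\otimes\dots\otimes S_{t,\circ}\otimes Z_F,\qquad Z_F\subset\bigoplus_{k:\,F\subset\Omega_k}Z_k, \tag{6}
$$
where $Z_F$ is the subspace cut out by these conditions.

Make $Z_F$ a pair by
$$
|z|_0^2=\sum_k\alpha_k\|z_k\|^2,\qquad|z|_1^2=\sum_k\big(\alpha_k\|\nabla z_k\|^2+\beta_k\|z_k\|^2\big).
$$
For $t\ge1$, the tensor product pair (6) then satisfies
$$
|v|_1^2=\sum_k\big(\alpha_k\|\nabla v_k\|^2+(t\alpha_k+\beta_k)\|v_k\|^2\big)\simeq b(v). \tag{7}
$$

## 6. Solvers on the face spaces

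Fix $F$ with $t\ge1$. Apply Proposition 6 to each $S_{i,\circ}$, obtaining $D_i$, $\Lambda_i$, $R_i$ and $Y_i$. For $\mathcal I\subset\{1,\dots,t\}$, define the pair
$$
X_{F,\mathcal I}=X_1\otimes\dots\otimes X_t\otimes Z_F,\qquad
X_i=\begin{cases}Y_i,&i\in\mathcal I,\\ D_i,&i\notin\mathcal I.\end{cases}
$$
Zero-dimensional spaces are omitted.

Let $R_{F,\mathcal I}:X_{F,\mathcal I}\to V_F$ be the tensor product of the inclusions for $i\in\mathcal I$, the maps $R_i$ for $i\notin\mathcal I$, and the identity on $Z_F$. Let $E_{F,\mathcal I}:V_F\to X_{F,\mathcal I}$ be the corresponding product of the maps $E_{Y_i}$, $E_{D_i}$ and the identity. Proposition 6 and (7) give
$$
\sum_{\mathcal I}R_{F,\mathcal I}E_{F,\mathcal I}=I,\qquad b(R_{F,\mathcal I}x)\lesssim|x|_1^2,\qquad|E_{F,\mathcal I}v|_1^2\lesssim b(v). \tag{8}
$$

We use B-splines as the basis of $Y_i$ and the eigenbasis from Proposition 6 in $D_i$. In $Z_F$ we use a basis that is orthonormal for $|\cdot|_0$ and orthogonal for $|\cdot|_1$.

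**Lemma 9.** *There is a symmetric positive definite matrix $C_{F,\mathcal I}$ with $x^TC_{F,\mathcal I}^{-1}x\simeq|x|_1^2$. It can be applied in $O(pq\dim X_{F,\mathcal I})$ operations.*

*Proof.* Let $(M_i,H_i)$ be the banded Gram matrices of the pair $Y_i$. In the chosen bases, the Gram matrix of $|\cdot|_1$ is block diagonal. Up to the order of the factors, its blocks are
$$
\mathcal H=\zeta\bigotimes_{i\in\mathcal I}M_i+\sum_{i\in\mathcal I}H_i\otimes\bigotimes_{j\in\mathcal I\setminus\{i\}}M_j .
$$
Here $\zeta\ge0$ is a sum of eigenvalues of the diagonal factors. If $\mathcal I=\emptyset$, the blocks are positive scalars, and we invert them.

Otherwise, let $s_i$ and $h_i$ be as in (3). Put $s=\max_{i\in\mathcal I}s_i$ and $\mu_0=\zeta+\sum_{i\in\mathcal I}h_i^{-2}$. Let $\mathcal L$ be the set of the $s+1$ powers of 4 in $[\mu_0,4^{s+1}\mu_0)$. Define the corresponding block of $C_{F,\mathcal I}$ by
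$$
\mathcal C=\sum_{\lambda\in\mathcal L}\frac1\lambda\bigotimes_{i\in\mathcal I}\Psi_i(\lambda),
$$
where
$$
\Psi_i(\lambda)=
\begin{cases}
(M_i+H_i/\lambda)^{-1}M_i(M_i+H_i/\lambda)^{-1},&\lambda<4^{s_i}h_i^{-2},\\
M_i^{-1},&\text{otherwise.}
\end{cases}
$$

Take a tensor product of eigenvectors of the matrices $M_i^{-1}H_i$, with eigenvalues $\mu_i$. Such products form a basis. By (3), the number $\mu=\zeta+\sum_{i\in\mathcal I}\mu_i$ lies in $[\mu_0,4^s\mu_0]$.

The product is an eigenvector of $\mathcal C\mathcal H$. Its eigenvalue lies in $[\phi,4^d\phi]$, where
$$
\phi=\sum_{\lambda\in\mathcal L}\frac\mu\lambda\prod_{i\in\mathcal I}(1+\mu_i/\lambda)^{-2}.
$$
The factor $4^d$ accounts for the second case in the definition of $\Psi_i$, in which $\mu_i\le\lambda$.

Some $\lambda\in\mathcal L$ lies in $[\mu,4\mu)$. Its term alone gives $\phi\ge\frac14\exp(-2)$.

For every $\lambda\in\mathcal L$ we have $\zeta\le\lambda$, and so
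$$
\prod_{i\in\mathcal I}(1+\mu_i/\lambda)\ge1+\frac{\mu-\zeta}{\lambda}\ge\max(1,\mu/\lambda).
$$
Thus $\phi\le\sum_\lambda\min(\mu/\lambda,\lambda/\mu)\le8/3$. This proves the equivalence.

Each of the $O(q)$ terms of $\mathcal C$ needs only banded products and solves along coordinate lines, at cost $O(p)$ per unknown. Since $\lambda\ge h_i^{-2}$ is a power of 4, direction $i$ needs only $s_i+1$ banded factorizations in total, whatever values $\zeta$ takes. ∎

## 7. The preconditioner and the proofs of the main results

Let $V_c=\sum_{\dim F=0}V_F$, with a basis selected from bases of the summands. Let $R_c:V_c\to V$ be the inclusion, and let $\hat A_c$ be the matrix of $\hat a$ on $V_c$. Regarding each $R_{F,\mathcal I}$ as a map into $V$, define
$$
B=R_c\hat A_c^{-1}R_c^T+\sum_{\dim F\ge1}\ \sum_{\mathcal I}R_{F,\mathcal I}\,C_{F,\mathcal I}\,R_{F,\mathcal I}^T. \tag{9}
$$

### Proof of Theorem 1(a)

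Given $u\in V$, put
$$
u_c=\sum_{\dim F=0}u_F=u-\sum_{\dim F\ge1}u_F,\qquad x_{F,\mathcal I}=E_{F,\mathcal I}u_F .
$$
Then $u=u_c+\sum R_{F,\mathcal I}x_{F,\mathcal I}$, so (F4) applies. Each patch has $3^d$ faces, so (5) and (8) give
$$
\hat a(u_c)+\sum_{F,\mathcal I}|x_{F,\mathcal I}|_1^2\lesssim\hat a(u)+\sum_{\dim F\ge1}b(u_F)\lesssim\hat a(u).
$$
By (F4) and Lemma 9, $u^TB^{-1}u\lesssim\hat a(u)$.

Conversely, take any representation $u=v_c+\sum R_{F,\mathcal I}x_{F,\mathcal I}$ with $v_c\in V_c$. On each patch, at most $1+\sum_\sigma2^{\dim\sigma}=1+4^d$ terms are nonzero. The Cauchy–Schwarz inequality on each patch, $\hat a\le b$ and (8) give
$$
\hat a(u)\lesssim\hat a(v_c)+\sum_{F,\mathcal I}\hat a(R_{F,\mathcal I}x_{F,\mathcal I})\lesssim\hat a(v_c)+\sum_{F,\mathcal I}|x_{F,\mathcal I}|_1^2 .
$$
Minimizing over all representations gives $\hat a(u)\lesssim u^TB^{-1}u$.

Thus $u^TB^{-1}u\simeq\hat a(u)$, and (1) finishes the proof. ∎

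### Proof of Theorem 1(b)

Fix a face $F$ of any dimension $t$. Put
$$
n_F=\prod_{i\le t}\dim S_i,\qquad r_F=\sum_k\dim Z_k,\qquad N_F=\sum_kN_k,
$$
where the sums run over the at most $\omega$ patches containing $F$.

In every univariate space, $(\dim W_e)^2\lesssim J^2\le\theta n$ for $e=0,1$. Hence
$$
n_Fr_F^2\le\omega\sum_kn_F(\dim Z_k)^2\lesssim\omega\theta^dN_F .
$$

To apply $R_{F,\mathcal I}$, first pass from the basis of $Z_F$ to the tensor bases of the $Z_k$. With a dense matrix this costs $O(n_Fr_F^2)$. Then apply the fast univariate maps of Propositions 6 and 7 on each patch, one direction at a time. This costs $O(pqN_F)$ and yields the B-spline coefficients. The same count holds for the transposes, and for the vertex inclusions that make up $R_c$.

Since $\dim X_{F,\mathcal I}\lesssim N_F$, applying $C_{F,\mathcal I}$ costs $O(pqN_F)$. Summing with $\sum_FN_F=3^dN$ gives the stated cost.

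Finally,
$$
\dim V_c\le\sum_k\prod_i(\dim W_{k,i,0}+\dim W_{k,i,1})\lesssim KJ^d .
$$
The Cauchy–Schwarz inequality applied to the middle expression gives $(\dim V_c)^2\lesssim K\theta^dN$. ∎

### Proof of Theorem 1(c)

To define $B_1$, replace the first term of (9) by a sum of exact $\hat a$-solves. Use one on the patchwise multilinear subspace of $V$, and one on each vertex space $V_F$. The vertex solves cost $O(\sum_{\dim F=0}r_F^2)=O(\omega\theta^dN)$. The multilinear inclusion costs $O(N)$.

The bound $\hat a(u)\lesssim u^TB_1^{-1}u$ follows as in (a).

For the reverse bound, choose $v$ as in the definition of $C_P$, and write $u=v+\sum_F(u-v)_F$. The first estimate in (5) gives
$$
\sum_Fb((u-v)_F)\lesssim b(u-v)\le C_P\,\hat a(u).
$$
Also $\hat a(v)\le2(1+C_P)\hat a(u)$. Now (8), Lemma 9 and (F4) give $u^TB_1^{-1}u\lesssim(1+C_P)\hat a(u)$. ∎

### Proof of Corollary 2

The smoother's error operator is self-adjoint in the energy inner product. By Theorem 1(a), its energy norm is at most $\delta=1-c_d/(C_d\gamma)$.

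Let $\mathcal E_\ell$ be the error operator of the cycle, with $\mathcal E_0=0$. Let $P$ be the energy projector onto $V_{\ell-1}$. The coarse correction has error operator
$$
(I-P)+\mathcal E_{\ell-1}^{\,j}P,
$$
with $j=1$ for the V-cycle and $j=2$ for the W-cycle. For the two-grid method the second term is absent.

The two terms have orthogonal ranges. Hence this operator has norm at most 1 whenever $\mathcal E_{\ell-1}$ does. By induction, $\mathcal E_\ell$ has norm at most $\delta^\nu$. ∎

### Set-up cost and comparison with [1]

Suppose that the sparse univariate Galerkin matrices are given, including those that define $\Pi$ on $\mathcal P_\ell$ and the $\chi_e$. For each univariate space, the set-up consists of four steps.

1. Compute $O(q)$ banded factorizations, at cost $O(p^2n)$ each.
2. Generate $U$. The space $Y^\perp$ is spanned by at most $2p$ columns of the inverse mass matrix, and each application of $f_j$ takes three banded solves.
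3. Orthonormalize and diagonalize in $U$, at cost $O((pq)^2n)$.
4. Compute the $O(J)$ generators of $W_0$ and $W_1$ and their Gram matrices, and select bases.

The total is $O((pq+J)^2n)$. In addition, each face needs dense linear algebra in dimension $O(\omega J^d)$, and the coarse matrix must be factorized.

In the setting of [1, 2], we have $K=q=1$, $N=n^d$, $p<n$ and $J=O(\log n)$. For $d\ge2$ the set-up therefore costs
$$
O\big((p+\log n)^2n+\log^{3d}n\big)=O(pN).
$$
In the dyadic hierarchy of [1], the coarsest grid has more than $p$ spans, so the level dimensions grow geometrically. The whole set-up and one V-cycle thus each cost $O(pN)$.
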